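\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage{bm}
\usepackage{hyperref}
\usepackage[a4paper, margin=1.3in]{geometry}

\title{Structural convergence and arbitrary roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator\Root{Root}
\DeclareMathOperator\FO{FO}
\DeclareMathOperator\err{err}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Int}{\mathcal{I}}
\newcommand{\stonepar}[2]{\langle #1, #2 \rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\tpl}[1]{\bm{#1}}

\begin{document}

\maketitle

\begin{abstract}
Let a sequence of graphs $(G_n)$ structurally converge to a modeling $L$, and let $r$ be a vertex of $L$.
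Ne\v{s}et\v{r}il and Ossona de Mendez asked whether the graphs $G_n$ can be rooted so that they converge to $L$ rooted at $r$.
This fails in general, but it holds for almost all $r$ (Christofides and Kr\'{a}l') and for algebraic $r$ (Hartman, Hons and Ne\v{s}et\v{r}il).
We prove a rooting theorem with no assumption on $r$: the roots can be chosen so that the limiting error for each formula is at most its Vapnik--Chervonenkis entropy at $r$.
The bound is attained for every value of the entropy.
We then characterize, by a game on $L$, the vertices for which roots exist in every sequence of measurable graphs converging to $L$.
When only sequences of finite graphs are allowed, we show that the corresponding property is $\Pi^0_3$-complete, so it has no characterization of the same kind.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Graph limits describe large graphs by the statistics of small random samples.
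Dense graphs \cite{lovasz} and graphs of bounded degree \cite{benjamini_schramm} each have their own theory.
Structural convergence, due to Ne\v{s}et\v{r}il and Ossona de Mendez \cite{unified}, puts both into one setting by testing first-order properties of the sample.

For a finite graph $G$ and a first-order formula $\phi$, the \emph{Stone pairing} $\stonepar{\phi}{G}$ is the probability that $\phi$ holds when its free variables are assigned independent uniform vertices.
A \emph{modeling} is a graph $L$ on a standard Borel probability space in which every definable set is Borel.
Its Stone pairings are computed with the product measures.
A sequence $(G_n)$ \emph{$\FO$-converges} to $L$ if $\stonepar{\phi}{G_n} \to \stonepar{\phi}{L}$ for all $\phi$.
Modeling limits exist, for example, for convergent sequences from monadically stable classes \cite{bno}.

Suppose that $(G_n)$ converges to $L$ and $r \in V(L)$.
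A problem from \cite{unified} asks whether there are vertices $r_n$ such that the rooted graphs $(G_n,r_n)$ converge to $(L,r)$.
We call $r$ \emph{rootable} if such vertices exist for every sequence of finite graphs converging to $L$.
Christofides and Kr\'{a}l' \cite{ck} showed that the roots exist for almost every $r$, and found a vertex for which they do not.
Hartman, Hons and Ne\v{s}et\v{r}il \cite{hhn} proved that $r$ is rootable if it is \emph{algebraic}, that is, if it lies in a finite definable set.
They also observed that ``finite'' cannot be relaxed to ``countable''.

We measure a definable set by how many of its vertices a random sample can tell apart.
Let $\phi$ be a formula of rooted graphs with $p$ free variables and let $X \subseteq V(L)$ be a non-empty definable set.
For independent random $p$-tuples $\tpl{a}_1, \dots, \tpl{a}_N$, let $\pi_N$ be the number of distinct sets $\{i : (L,v) \models \phi(\tpl{a}_i)\}$ with $v \in X$.
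Put
\[
    h(\phi,X) = \inf_N \frac{\E \log_2 \pi_N}{N},
    \qquad
    h(\phi,r) = \inf_{X \ni r} h(\phi,X),
\]
where $X$ ranges over the sets definable without parameters.
The first quantity is the entropy rate of Vapnik and Chervonenkis \cite{vc}.
We call the second one the \emph{entropy of $\phi$ at $r$}; it lies in $[0,1]$.
Our first result applies to every vertex of every modeling limit.

\begin{theorem}\label{thm:entropy}
    Let $(G_n)$ be a sequence of graphs that $\FO$-converges to a modeling $L$, and let $r$ be any vertex of $L$.
    There are vertices $r_n \in V(G_n)$ such that every formula $\phi$ of rooted graphs satisfies
    \[
        \limsup_{n \to \infty} \big| \stonepar{\phi}{(G_n,r_n)} - \stonepar{\phi}{(L,r)} \big| \leq h(\phi,r).
    \]
    In particular, $r$ is rootable if all formulas have entropy zero at $r$.
\end{theorem}

For an algebraic vertex we can choose $X$ so that $\pi_N$ is bounded, which gives the theorem of \cite{hhn}.
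Theorem~\ref{thm:entropy} shows that any subexponential growth of $\pi_N$ is enough.
Finite VC-dimension gives polynomial growth, but the entropy can also vanish when the VC-dimension is infinite.
Proposition~\ref{prop:example} provides such an example and shows that the bound is attained for every value of $h(\phi,r)$.
Thus no positive exponential rate is sufficient.

To obtain a necessary and sufficient condition, we use a game.
For a random sample $\tpl{s} = (s_1, \dots, s_N)$ of vertices, let $L_{\tpl{s}}$ be the whole graph $L$ equipped with the empirical measure of $\tpl{s}$.
Fix a finite set $\Phi$ of formulas of rooted graphs.
Two players, Seeker and Hider, see $\tpl{s}$ and play $k$ rounds.
In each round, Seeker produces a vertex in one of two ways:
\begin{compactitem}
    \item he draws a uniformly random entry of $\tpl{s}$, or
    \item he names a non-empty set, defined from the vertices played so far by a formula of quantifier rank less than the number of remaining rounds, and Hider picks a vertex from it.
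\end{compactitem}
At the end, Seeker pays the minimum of $\max_{\phi \in \Phi} |\stonepar{\phi}{(L_{\tpl{s}},v)} - \stonepar{\phi}{(L,r)}|$ over the played vertices $v$.
We call $r$ \emph{reachable} if for all $\Phi$ and $\eps > 0$ there is $k$ such that, for infinitely many $N$, Seeker can keep his expected payment below $\eps$.

The characterization concerns \emph{measurable graphs}, that is, graphs with a probability measure for which definable sets are measurable and Fubini's theorem holds (see Section~\ref{sec:tools}).
They include finite graphs, modelings, and ultraproducts of finite graphs.

\begin{theorem}\label{thm:game}
    A vertex $r$ of a modeling $L$ is reachable if and only if every sequence $(G_n)$ of measurable graphs that $\FO$-converges to $L$ has vertices $r_n \in V(G_n)$ such that $(G_n,r_n)$ $\FO$-converges to $(L,r)$.
    In particular, reachable vertices are rootable.
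\end{theorem}

The two earlier positive results correspond to the two kinds of moves.
If $r$ lies in a finite definable set, Seeker keeps naming the unplayed part of this set until Hider has to pick $r$.
For almost every $r$, the vertices whose Stone pairings are close to those of $r$ have positive measure, and Seeker finds one by drawing.

Finally, one may ask for a similar description of the rootable vertices themselves, where only finite graphs are allowed.
Their definition has the form $\Pi^0_3$ in the arithmetical hierarchy, and we show that this form cannot be simplified.

\begin{theorem}\label{thm:complexity}
    Consider rooted modelings $(L,r)$, where $L$ is a limit of finite graphs, given by programs that compute the Stone pairings of $(L,r)$.
    Reachability of $r$ is a $\Pi^0_2$ property, whereas rootability of $r$ is $\Pi^0_3$-complete.
\end{theorem}

Hence some rootable vertices are not reachable, and the use of measurable graphs in Theorem~\ref{thm:game} cannot be avoided.

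\section{Notation and tools}\label{sec:tools}

We write $\N = \{1,2,\dots\}$ and $x^+ = \max\{x,0\}$.
The language of rooted graphs has one additional constant $\Root$, and $\FO^+$ is the set of its formulas.
For $\phi \in \FO^+$, we abbreviate $(G,v) \models \phi(\tpl{a})$ to $\phi(\tpl{a},v)$, and $\phi(G,v)$ is the set of all such tuples $\tpl{a}$.
Dummy variables change neither Stone pairings nor entropies.
We therefore assume that the members of a finite set $\Phi \subseteq \FO^+$ have the same number $p \geq 1$ of free variables.
Rank means quantifier rank.

A \emph{measurable graph} is a graph $G$ with a $\sigma$-algebra $\mathcal{B}_k$ and a probability measure $\nu_k$ on each power $V(G)^k$ such that:
\begin{compactenum}[(i)]
    \item $\mathcal{B}_k$ contains the definable sets, and $\mathcal{B}_k \otimes \mathcal{B}_\ell \subseteq \mathcal{B}_{k+\ell}$;
    \item $\mathcal{B}_k$ and $\nu_k$ are invariant under permutations of coordinates;
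    \item if $f$ is bounded and $\mathcal{B}_{k+\ell}$-measurable, then each $f(\tpl{u},\cdot)$ is $\mathcal{B}_\ell$-measurable, and $\tpl{u} \mapsto \int f(\tpl{u},\cdot)\,d\nu_\ell$ is $\mathcal{B}_k$-measurable with integral $\int f\,d\nu_{k+\ell}$.
\end{compactenum}
These are the graded probability structures of Keisler \cite{keisler}, called measurable structures in \cite{bno}.
Random tuples and Stone pairings refer to the measures $\nu_k$.

Let $\tpl{s}$ be a random $N$-tuple and $\nu_{\tpl{s}}$ its empirical measure.
Every $Y \subseteq V(G)^p$ that is definable with parameters satisfies
\begin{equation}\label{eq:sampling}
    \E \big| \nu_{\tpl{s}}^p(Y) - \nu_p(Y) \big| \leq 2p/\sqrt{N}.
\end{equation}
Indeed, the second moment is an average over $2p$-tuples of indices, and only the tuples with a repeated index contribute.
Their proportion is at most $2p^2/N$.

Ultraproducts are taken along a fixed non-principal ultrafilter $\mathcal{U}$ on $\N$.
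An ultraproduct of subsets is called \emph{internal}.
Ultraproducts are \emph{countably saturated}: countably many internal sets with the finite intersection property have a common point.
If the graphs $H_n$ carry finitely supported probability measures, the Loeb measures make their ultraproduct a measurable graph.
In it, ultralimits of uniformly bounded functions are measurable, and integration commutes with the ultralimit \cite{keisler}.

We need two further classical results.
The Daniell--Stone theorem \cite[Section~4.5]{dudley} concerns a positive linear functional $\Lambda$ with $\Lambda 1 = 1$ on a vector lattice of bounded functions containing the constants.
If $\Lambda g_j \to 0$ whenever $g_j$ decreases pointwise to $0$, then $\Lambda$ is integration against a probability measure on the $\sigma$-algebra generated by the lattice.
Gaifman's theorem \cite{gaifman} effectively rewrites every sentence as a Boolean combination of sentences of the form ``there are $s$ vertices at pairwise distance more than $2\ell$ that satisfy $\psi$'', where $\psi(x)$ refers only to the ball of radius $\ell$ around $x$.

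\section{Rooting in sets of small entropy}\label{sec:entropy}

Fix $(G_n)$, $L$ and $r$ as in Theorem~\ref{thm:entropy}.
We first treat finitely many formulas and then diagonalize.
The argument uses two samples, as in \cite{vc}.
The first sample divides the candidates for the root into boundedly many cells, and the second one tests all vertices of a cell at once.
As in \cite{ck}, frequencies in a sample are expressed by formulas with many free variables.

\subsection{Finitely many formulas}

\begin{lemma}\label{lem:finite}
    Let $\Phi \subseteq \FO^+$ be finite and $\eps > 0$.
    For all large $n$ there is $v \in V(G_n)$ such that $|\stonepar{\phi}{(G_n,v)} - \stonepar{\phi}{(L,r)}| \leq h(\phi,r) + 4\eps$ for each $\phi \in \Phi$.
\end{lemma}
\begin{proof}
    The value $h(\phi,X)$ is monotone in $X$.
    Taking a conjunction, we find a formula $\xi$ satisfied by $r$ with $h(\phi,\xi(L)) \leq h(\phi,r) + \eps$ for all $\phi \in \Phi$.

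    Consider $p$-tuples $\tpl{a}_1, \dots, \tpl{a}_m, \tpl{b}_1, \dots, \tpl{b}_N$ in a graph $G$.
    The truth values of $\phi(\tpl{a}_i,v)$, for $\phi \in \Phi$ and $i \leq m$, partition the vertices $v \in \xi(G)$ into at most $2^{m|\Phi|}$ non-empty \emph{cells}.
    The \emph{$\phi$-frequency} of $v$ is the proportion of indices $j \leq N$ with $\phi(\tpl{b}_j,v)$.
    Call $v$ \emph{good} if, for each $\phi \in \Phi$, its $\phi$-frequency is within $h(\phi,r) + 3\eps$ of $\stonepar{\phi}{(L,r)}$.
    The statement ``some cell consists of good vertices'' is a first-order formula $\Psi$ about the $m+N$ tuples, in the language of unrooted graphs.

    We claim that $\stonepar{\Psi}{L} \to 1$ as $m,N \to \infty$.
    For $\phi \in \Phi$, apply Lemma~\ref{lem:sets} below to the family of the sets $S_v = \phi(L,v) \mathbin{\triangle} \phi(L,r)$, $v \in \xi(L)$.
    Its entropy is $h(\phi,\xi(L))$, and the sets required to be Borel in that lemma are definable from $r$.
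    If $v$ lies in the cell of $r$, then $S_v$ contains no $\tpl{a}_i$.
    Hence, with probability tending to $1$, the $\phi$-frequencies of all vertices of this cell are within $h(\phi,r) + 2\eps$ of the $\phi$-frequency of $r$.
    The latter converges in probability to $\stonepar{\phi}{(L,r)}$, which proves the claim.

    Choose a large $m$, and then $N > 2^{m|\Phi|}|\Phi|/\eps^2$, so that $\stonepar{\Psi}{L} > 1/2$.
    For large $n$ we have $\stonepar{\Psi}{G_n} > 1/2$.
    Fix $\tpl{a}_1, \dots, \tpl{a}_m$ in $G_n$ such that $\Psi$ holds with probability more than $1/2$ over $\tpl{b}_1, \dots, \tpl{b}_N$, and fix one representative of each cell.
    By Chebyshev's inequality and the union bound, with probability at least $3/4$ the $\phi$-frequency of every representative $v$ is within $\eps$ of $\stonepar{\phi}{(G_n,v)}$ for all $\phi \in \Phi$.
    Some outcome has both properties.
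    The representative of a cell of good vertices is then the required vertex.
\end{proof}

\subsection{All formulas}\label{ssec:diagonal}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
    Enumerate $\FO^+$ as $\phi_1, \phi_2, \dots$.
    Choose $n_1 < n_2 < \cdots$ so that the conclusion of Lemma~\ref{lem:finite}, for $\Phi = \{\phi_1, \dots, \phi_i\}$ and $\eps = 1/i$, holds for all $n \geq n_i$.
    For $n_i \leq n < n_{i+1}$, let $r_n$ be the vertex it provides, and choose $r_n$ arbitrarily for $n < n_1$.
    If $i \geq j$ and $n \geq n_i$, the error for $\phi_j$ is at most $h(\phi_j,r) + 4/i$.
\end{proof}

\section{A lemma about set systems}\label{sec:sets}

Let $(\Omega,\mu)$ be a standard Borel probability space and $\mathcal{S}$ a non-empty family of its subsets.
For $k,\ell \geq 0$, let $B_{k,\ell}$ consist of the pairs $(\tpl{a},\tpl{b}) \in \Omega^k \times \Omega^\ell$ for which no member of $\mathcal{S}$ omits all the $a_i$ and contains all the $b_j$.
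We assume that these sets are Borel.
The entropy of $\mathcal{S}$ is $h = \inf_N N^{-1}\E\log_2 \pi_N$, where $\pi_N$ counts the sets $\{i : x_i \in S\}$, $S \in \mathcal{S}$, for independent random points $x_1, \dots, x_N$.

We bound the size of a member of $\mathcal{S}$ that avoids a large sample.
The proof finds a set whose random subsets are shattered.
This idea comes from the work of Vapnik and Chervonenkis \cite[Chapter~3]{vapnik} and Talagrand \cite{talagrand} on the failure of uniform laws of large numbers.

\begin{lemma}\label{lem:sets}
    Let $\eps > 0$ and let $a_1, \dots, a_m, b_1, \dots, b_N$ be independent random points.
    The probability that some $S \in \mathcal{S}$ omits all the $a_i$ and contains $b_j$ for more than $(h+\eps)N$ indices $j$ tends to $0$ as $\min\{m,N\} \to \infty$.
\end{lemma}
\begin{proof}
    Let $\mathcal{A}$ be a countable algebra generating the Borel sets of $\Omega$.
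    A \emph{box} is a product of members of $\mathcal{A}$.
    Let $\mathcal{A}_{k,\ell}$ be the countable algebra generated by $B_{k,\ell}$ and the boxes in $\Omega^{k+\ell}$.
    Denote the empirical measures of the two samples by $\alpha$ and $\beta$.
    The computation behind \eqref{eq:sampling} shows that $(\alpha^k \otimes \beta^\ell)(Y) \to \mu^{k+\ell}(Y)$ in probability for each Borel set $Y$.

    Suppose that the probability in the statement stays bounded away from $0$ along a sequence of pairs $(m,N)$ with $\min\{m,N\} \to \infty$.
    We can then select outcomes, with empirical measures $\alpha_n,\beta_n$, and sets $S_n \in \mathcal{S}$ such that $\alpha_n(S_n) = 0$, $\beta_n(S_n) > h + \eps$, and
    \begin{equation}\label{eq:typical}
        (\alpha_n^k \otimes \beta_n^\ell)(Y) \to \mu^{k+\ell}(Y)
        \qquad \text{for all } k,\ell \text{ and } Y \in \mathcal{A}_{k,\ell}.
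    \end{equation}
    Let $\lambda_n$ be the restriction of $\beta_n$ to $S_n$.
    After passing to a subsequence, $\lambda_n$ converges on $\mathcal{A}$ to a finitely additive $\lambda \leq \mu$.
    Being dominated by $\mu$, it is countably additive and extends to a Borel measure with a density $0 \leq g \leq 1$.
    The set $\Omega_0 = \{g > 0\}$ satisfies $\mu(\Omega_0) \geq \lambda(\Omega) \geq h + \eps$.

    Fix $k,\ell$ and put $B = B_{k,\ell}$.
    The set $S_n$ shows that $(\alpha_n^k \otimes \lambda_n^\ell)(B) = 0$.
    Given $\delta > 0$, take a finite union of boxes $Y$ with $\mu^{k+\ell}(Y \mathbin{\triangle} B) < \delta$.
    By \eqref{eq:typical},
    \[
        (\mu^k \otimes \lambda^\ell)(B)
        \leq \delta + \lim_n (\alpha_n^k \otimes \lambda_n^\ell)(Y)
        \leq \delta + \lim_n (\alpha_n^k \otimes \beta_n^\ell)(Y \setminus B)
        \leq 2\delta.
    \]
    Therefore $B_{k,\ell} \cap (\Omega^k \times \Omega_0^\ell)$ is $\mu^{k+\ell}$-null for all $k,\ell$.
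    It follows that, for almost all $x_1, \dots, x_N$, every subset of $\{i : x_i \in \Omega_0\}$ has the form $\{i : x_i \in S\}$ with $S \in \mathcal{S}$.
    So $\E\log_2\pi_N \geq N\mu(\Omega_0)$ for every $N$, and $h \geq h + \eps$, a contradiction.
\end{proof}

\section{Rooting reachable vertices}\label{sec:game}

Fix a modeling $L$, a vertex $r$ and a non-empty finite set $\Phi \subseteq \FO^+$.
For a vertex $v$ of a measurable graph $G$, put
\[
    \err(G,v) = \max_{\phi \in \Phi} \big|\stonepar{\phi}{(G,v)} - \stonepar{\phi}{(L,r)}\big|,
    \qquad
    \err(G) = \inf_v \err(G,v).
\]
The game can be played on any $G$ with a sample $\tpl{s} \in V(G)^N$.
Its value, when a finite set $P$ has been played and $k$ rounds remain, is given by
\begin{align*}
    w_0(\tpl{s},P) &= \min_{v \in P} \err(G_{\tpl{s}},v), \qquad w_0(\tpl{s},\emptyset) = 1,\\
    w_{k+1}(\tpl{s},P) &= \min\Big\{ \frac1N \sum_{i=1}^N w_k(\tpl{s},P \cup \{s_i\}),\ \min_X \max_{v \in X} w_k(\tpl{s},P \cup \{v\}) \Big\}.
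\end{align*}
Here $X$ ranges over the non-empty sets defined over $P$ by formulas of rank at most $k$.
Their number is bounded by a computable function $b(k,|P|)$.
Let
\[
    \gamma_{k,N}(G) = \E\, w_k(\tpl{s},\emptyset),
    \qquad
    \gamma = \inf_k \liminf_{N \to \infty} \gamma_{k,N}(L).
\]
Thus $r$ is reachable if and only if $\gamma = 0$ for every $\Phi$.
We prove Theorem~\ref{thm:game} in a quantitative form, which identifies $\gamma$ as the worst possible error.

\begin{theorem}\label{thm:value}
    Every sequence $(G_n)$ of measurable graphs converging to $L$ satisfies $\limsup_n \err(G_n) \leq \gamma$.
    Moreover, some measurable graph $M$ with the same Stone pairings as $L$ has $\err(M) = \gamma$.
\end{theorem}

If $r$ is reachable, the first part and the diagonalization of Section~\ref{ssec:diagonal} give the roots.
Otherwise $\gamma > 0$ for some $\Phi$, and the constant sequence $M, M, \dots$ has no suitable roots.
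So Theorem~\ref{thm:game} follows.

\subsection{Finding a root}

\begin{lemma}\label{lem:basic}
    The values $w_k$ have the following properties.
    \begin{compactenum}[(a)]
        \item Enlarging $P$ or $k$ does not increase $w_k(\tpl{s},P)$.
        \item Changing one entry of $\tpl{s}$ changes $w_k(\tpl{s},P)$ by at most $(p+k)/N$.
        \item For fixed $k,\ell,N$, the function $w_k(\tpl{s},\{v_1,\dots,v_\ell\})$ of $\tpl{s}$ and $\tpl{v}$ takes finitely many values, and its level sets are defined by formulas that do not depend on $G$.
    \end{compactenum}
\end{lemma}
\begin{proof}
    Monotonicity in $P$ follows by induction on $k$.
    The first term of the recursion then gives $w_{k+1} \leq w_k$.
    For (b), the change moves $\err(G_{\tpl{s}},v)$ by at most $p/N$, and each step of the recursion adds at most $1/N$ through the changed summand.
    For (c), note that $\err(G_{\tpl{s}},v)$ is determined by the truth values of the formulas $\phi(s_{i_1},\dots,s_{i_p},v)$.
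    Property (c) is preserved by finite averages, finite minima, and maxima over definable sets.
\end{proof}

By (c), $\gamma_{k,N}(G)$ is a fixed linear combination of Stone pairings of $G$.

\begin{lemma}\label{lem:sound}
    There is a number $K_k$, computable from $k$ and $\Phi$, such that $\err(G) \leq \gamma_{k,N}(G) + K_k/\sqrt{N}$ for all $N$ and all measurable graphs $G$.
\end{lemma}
\begin{proof}
    Put $d_k(\tpl{s},P) = (\err(G) - w_k(\tpl{s},P))^+$.
    We find $K(k,\ell)$ such that $\E\, d_k(\tpl{s},P) \leq K(k,\ell)/\sqrt{N}$ for every fixed set $P$ of size at most $\ell$.
    The lemma is the case $\ell = 0$.
    By \eqref{eq:sampling}, we can take $K(0,\ell) = 2p\ell|\Phi|$.

    For the induction step, fix a vertex $v_X$ in each set $X$ from the recursion.
    These vertices do not depend on $\tpl{s}$, and
    \[
        d_{k+1}(\tpl{s},P) \leq \frac1N \sum_{i=1}^N d_k(\tpl{s},P \cup \{s_i\}) + \sum_X d_k(\tpl{s},P \cup \{v_X\}).
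    \]
    The induction hypothesis bounds each term of the second sum in expectation.
    For the first sum, let $\tpl{s}'$ be obtained from $\tpl{s}$ by replacing $s_i$ with a new random vertex.
    Lemma~\ref{lem:basic}(b) gives $d_k(\tpl{s},P \cup \{s_i\}) \leq d_k(\tpl{s}',P \cup \{s_i\}) + (p+k)/N$.
    Now we use Fubini's theorem and apply the induction hypothesis for each fixed $s_i$.
    All functions involved are measurable by Lemma~\ref{lem:basic}(c).
    Hence $K(k+1,\ell) = (1 + b(k,\ell))K(k,\ell+1) + p + k$ works.
\end{proof}

If $(G_n)$ converges to $L$, we obtain
\begin{equation}\label{eq:upper}
    \limsup_n \err(G_n) \leq \gamma_{k,N}(L) + K_k/\sqrt{N}
    \qquad \text{for all } k,N.
\end{equation}
This proves the first part of Theorem~\ref{thm:value}.

\subsection{Avoiding all roots}

For the second part, we use Hider's strategy to select a subgraph of an ultraproduct, and then put a measure on an ultrapower of this subgraph.
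The latter step follows the pattern of completeness proofs in probability logic \cite{keisler}.

Enumerate the formulas of graphs as $\psi_1, \psi_2, \dots$.
Given $n$, call a sample $\tpl{s}$ from $L$ \emph{accurate} if $|\stonepar{\psi_i}{L_{\tpl{s}}} - \stonepar{\psi_i}{L}| \leq 1/n$ for all $i \leq n$.
For large $N$, a sample is accurate with probability more than $1 - 1/n$, and $\gamma_{n,N}(L) \geq \gamma - 1/n$.
So there is an accurate sample $\tpl{s}^n$ with $w_n(\tpl{s}^n,\emptyset) \geq \gamma - 2/n$.
Let $H$ be the ultraproduct of the graphs $L_{\tpl{s}^n}$ with the Loeb measures.
It has the same Stone pairings as $L$.

For a finite set $P \subseteq V(H)$ represented by sets $P_n$, put $W_k(P) = \lim_{\mathcal{U}} w_k(\tpl{s}^n,P_n)$ and $W(P) = \inf_k W_k(P)$.
Call $P$ \emph{safe} if $W(P) \geq \gamma$.
By Lemma~\ref{lem:basic}(a), the empty set is safe, and every vertex $v$ of a safe set has $\err(H,v) \geq \gamma$.

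\begin{lemma}\label{lem:safe}
    If $P$ is safe, then $P \cup \{v\}$ is safe for almost every $v$.
    Moreover, every non-empty set $X \subseteq V(H)$ definable over $P$ contains such a vertex $v$.
\end{lemma}
\begin{proof}
    The recursion gives $W_{k+1}(P) \leq \int W_k(P \cup \{v\})\,dv$.
    Letting $k \to \infty$, we get $W(P) \leq \int W(P \cup \{v\})\,dv$.
    The integrand is at most $W(P)$, so it equals $W(P)$ almost everywhere.

    Let $X_k$ be the internal set of the vertices $[v_n] \in X$ such that $w_k(\tpl{s}^n,P_n \cup \{v_n\}) \geq \gamma - 1/k$ for $\mathcal{U}$-almost all $n$.
    These sets decrease with $k$.
    Once $k$ exceeds the rank of a definition of $X$, the recursion and $W_{k+1}(P) \geq \gamma$ show that $X_k \neq \emptyset$.
    By countable saturation, some $v$ lies in all $X_k$, and then $W(P \cup \{v\}) \geq \gamma$.
\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:value}]
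    Let $\Int$ denote integration over the last variable in $H$.
    Take a countable family $\mathcal{F}$ of bounded measurable functions on the powers of $V(H)$ that contains the indicator functions of all formulas and is closed under rational linear combinations, products, adding and permuting variables, and $\Int$.

    We construct a countable elementary subgraph $H_0$ of $H$ such that $\err(H,v) \geq \gamma$ for all $v \in V(H_0)$, and
    \begin{equation}\label{eq:mean}
        \text{for all } f \in \mathcal{F} \text{ and } \tpl{u} \text{ in } H_0 \text{ there is } v \text{ in } H_0 \text{ with } f(\tpl{u},v) \leq (\Int f)(\tpl{u}).
    \end{equation}
    Its vertex set is the union of an increasing chain of safe sets.
    Each step adds one vertex, which settles either an instance of the Tarski--Vaught test or an instance of \eqref{eq:mean}.
    Lemma~\ref{lem:safe} allows both steps, because the vertices $v$ with $f(\tpl{u},v) \leq (\Int f)(\tpl{u})$ have positive measure.
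    Only countably many instances arise, so all can be settled.

    Let $M$ be the ultrapower of $H_0$.
    Each $f \in \mathcal{F}$ defines, by ultralimits, a function $f^*$ on tuples of $M$.
    All identities between members of $\mathcal{F}$ are preserved.
    Iterating \eqref{eq:mean} for $f$ and $-f$ in each coordinate of the ultrapower, we get
    \begin{equation}\label{eq:between}
        \inf_{\tpl{v} \in V(M)^\ell} f^*(\tpl{u},\tpl{v}) \leq (\Int^\ell f)^*(\tpl{u}) \leq \sup_{\tpl{v} \in V(M)^\ell} f^*(\tpl{u},\tpl{v}).
    \end{equation}
    Let $\mathcal{E}_\ell$ be the set of the functions $f^*(\tpl{u},\cdot)$ on $V(M)^\ell$, for $f \in \mathcal{F}$ and $\tpl{u}$ in $M$.
    Any two of them can be written with the same $\tpl{u}$, so $\mathcal{E}_\ell$ is an algebra over $\Q$.
    Define $\Lambda_\ell(f^*(\tpl{u},\cdot)) = (\Int^\ell f)^*(\tpl{u})$.
    Applying \eqref{eq:between} to differences shows that $\Lambda_\ell$ is well defined.
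    It is linear and satisfies $\inf g \leq \Lambda_\ell g \leq \sup g$.
    It extends with these properties to the uniform closure of $\mathcal{E}_\ell$, which is a closed real algebra with constants and hence a vector lattice.

    Suppose that functions $g_j$ in this closure decrease pointwise to $0$, but $\sup g_j > \eps > 0$ for all $j$.
    Each $g_j$ is a uniform limit of ultralimits of functions, so there are internal sets $Y_j$ with $\{g_j \geq \eps\} \subseteq Y_j \subseteq \{g_j \geq \eps/2\}$.
    They have the finite intersection property and hence a common point, a contradiction.
    Thus $\Lambda_\ell g_j \to 0$.
    The Daniell--Stone theorem represents $\Lambda_\ell$ by a probability measure $\nu_\ell$ on the $\sigma$-algebra $\mathcal{B}_\ell$ generated by $\mathcal{E}_\ell$.

    We check that $M$ is a measurable graph.
    If $f$ is the indicator function of a formula in $H$, then $f^*$ is its indicator function in $M$, since $H_0$ is an elementary subgraph of $H$.
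    Together with closure under adding variables, this gives (i).
    Property (ii) holds because $\Int^\ell f$ does not depend on the order of the last $\ell$ variables.
    Property (iii) holds for members of $\mathcal{E}_{k+\ell}$ because $\Int^{k+\ell} = \Int^k \Int^\ell$.
    The functional monotone class theorem extends it to all bounded measurable functions.

    By construction, $\stonepar{\psi}{M} = \stonepar{\psi}{H} = \stonepar{\psi}{L}$ for every $\psi$.
    For $v = [v_n] \in V(M)$ and $\phi \in \Phi$, we have $\stonepar{\phi}{(M,v)} = \lim_{\mathcal{U}} \stonepar{\phi}{(H,v_n)}$.
    Hence $\err(M) \geq \gamma$, and the first part of the theorem gives equality.
\end{proof}

\section{Examples}\label{sec:examples}

Our examples generalize the product construction of Christofides and Kr\'{a}l' \cite{ck}.
They yield Theorem~\ref{thm:complexity} and the following statement.

\begin{proposition}\label{prop:example}
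    For every $\eta \in (0,1]$ there are finite graphs $G_n$ converging to a modeling $L$, a vertex $r$, and $\phi \in \FO^+$ such that $h(\phi,r) = \eta$ and every choice of roots satisfies
    \[
        \big|\stonepar{\phi}{(G_n,r_n)} - \stonepar{\phi}{(L,r)}\big| \to \eta.
    \]
    For $\eta = 1$, the graph $L$ carries another measure with which it is again a limit of finite graphs, but all formulas have entropy zero at $r$.
\end{proposition}

So the same vertex of the same graph can be rootable for one measure and not for another.
Unlike algebraicity, rootability is not a property of the type of $r$.

We describe the examples as graphs with finitely many unary marks.
The marked vertices will have measure zero in the limit, and no unmarked vertex will have degree one.
To remove the marks, number their non-empty combinations by $2,3,\dots$ and attach the corresponding number of leaves to each marked vertex.
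A single sentence describes the graphs obtained in this way, and the marked graph is definable in the new one.
Conversely, by the Ehrenfeucht--Fra\"{\i}ss\'{e} game, the rank-$q$ type of a tuple in the new graph is determined by its equalities, the positions of its leaves, and the old rank-$q$ type of the tuple with each leaf replaced by its neighbor.
As the leaves have vanishing measure, this operation preserves modelings, convergence, entropies at old vertices, their rootability, and computability of Stone pairings.

\subsection{Products of blocks}

A \emph{block} is a graph $D$ with all vertices marked, which has disjoint non-empty sets of \emph{red} and \emph{blue} vertices.
Their union is $Z(D)$.
The \emph{product} of blocks $D_c$, $c \in C$, consists of
\begin{compactitem}
    \item the disjoint union of the blocks,
    \item for each $c \in C$, a vertex $c$ marked as a \emph{center} and adjacent to all of $D_c$,
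    \item for each $a \in A = \prod_c Z(D_c)$, an unmarked vertex $a$ adjacent to all vertices $a(c)$.
\end{compactitem}
For a tuple $\tpl{v}$, let $D_c[\tpl{v}]$ be the block $D_c$ together with its center, expanded by constants as follows.
The $i$-th constant names $v_i(c)$ if $v_i \in A$, names $v_i$ if $v_i \in V(D_c) \cup \{c\}$, and is absent otherwise.
The next lemma is a version of the Feferman--Vaught theorem \cite{fv}.

\begin{lemma}\label{lem:fv}
    Given the marks, $p$ and $q$, one can compute $m$ with the following property.
    In any product, the rank-$q$ type of a $p$-tuple $\tpl{v}$ is determined by $\{i : v_i \in A\}$ and by the numbers, truncated at $m$, of indices $c$ for which $D_c[\tpl{v}]$ has a given rank-$q$ type.
\end{lemma}
\begin{proof}
    For $q = 0$, take $m = 1$.
    Let $m$ work for $(p+1,q)$, and let $t$ bound the number of rank-$q$ types of the structures $D_c[\tpl{v},w]$.
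    We show that $tm+1$ works for $(p,q+1)$.
    Given two tuples with the same data and a vertex $w$ in the first product, we need a matching vertex $w'$ in the second.
    Group the indices $c$ into classes by their rank-$(q+1)$ types.

    If $w \notin A$, choose a matching vertex in a block of the same class, or the center of that block.
    If $w \in A$, each class splits into at most $t$ parts by the rank-$q$ type of $D_c[\tpl{v},w]$.
    Each of these types can be obtained at any index $c'$ of the corresponding class by a suitable choice of $w'(c')$.
    If the two classes have the same size, copy the splitting.
    Otherwise both have size more than $tm$.
    We then copy the parts of size less than $m$ and distribute the other indices so that each remaining part gets at least $m$.
\end{proof}

Call a block $D$ on a standard Borel space \emph{standard} if its definable sets are Borel, its red and blue sets are copies of $[0,1]$, and the type of a tuple of distinct vertices of $Z(D)$ depends only on their colors.
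For $\rho \in [0,1]^{\N}$, let $L(D,\rho)$ be the product of copies of $D$ indexed by $\N$, with the following measure on $A$.
The coordinates $a(c)$ are independent, red with probability $\rho_c$, and uniform within each color.
The data in Lemma~\ref{lem:fv} are Borel functions of $\tpl{v}$, so $L(D,\rho)$ is a modeling.

A $p$-tuple is \emph{$m$-generic} if it lies in $A$, its entries are pairwise distinct in every coordinate, and each of the $2^p$ color patterns occurs in at least $m$ coordinates.
Let $\phi_{\mathrm{red}}(x)$ say that $x$ is unmarked, $\Root$ is a center, and they have a common red neighbor.

\begin{lemma}\label{lem:products}
    Let $D$ be standard, $\rho_c = 1/2$ for $c \geq 2$, and $L = L(D,\rho)$.
    Finite marked graphs $G_n$ converge to $L$ if and only if they are eventually products and
    \begin{compactenum}[(a)]
        \item each sentence true in $D$ holds in all blocks of $G_n$ for large $n$,
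        \item for all $p$ and $m$, a random $p$-tuple of $G_n$ is $m$-generic with probability tending to $1$.
    \end{compactenum}
    In that case, $(G_n,r_n)$ converges to $L$ rooted at the center $1$ if and only if $r_n$ is eventually a center and the proportion of red vertices in $Z(D_{r_n})$ tends to $\rho_1$.
\end{lemma}
\begin{proof}
    A sentence true in $L$ describes the arrangement of centers and blocks.
    It also says that the unmarked vertices represent distinct elements of $\prod_c Z(D_c)$ and form a non-empty set closed under changing one coordinate.
    Its finite models are products.
    Conditions (a) and (b) are statements about Stone pairings, and a random tuple of $L$ is almost surely $m$-generic.
    This proves necessity.

    Conversely, fix $p$ and $q$.
    By (a), the blocks of $G_n$ eventually agree with $D$ on sentences of rank $p+q$.
    The rank-$q$ type of $p$ distinct colored vertices of a block then depends only on their colors, and is the same as in $D$.
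    By Lemma~\ref{lem:fv}, for large $m$ all $m$-generic $p$-tuples $\tpl{v}$ of $G_n$ and $L$ have the same rank-$q$ type.
    With (b), this gives convergence.
    Likewise, for a center $c$, the rank-$q$ type of $(\tpl{v},c)$ depends only on the color pattern of $\tpl{v}$ at $c$.
    This gives the rooted convergence when the proportions tend to $\rho_1$.
    The formula $\phi_{\mathrm{red}}$ and the sentence ``$\Root$ is a center'' give the converse.
\end{proof}

Condition (b) holds for the product of $n$ copies of a block $D_n$, provided that $|Z(D_n)| \geq n^2$, $|V(D_n)| \leq |Z(D_n)|^2$, and each color has proportion at least $1/\log n$ in $Z(D_n)$.
Indeed, the proportion of vertices in $A$ tends to $1$, and two entries agree in some coordinate with probability at most $p^2/n$.
The number of occurrences of each pattern is binomial with mean at least $n/(\log n)^p$.

\subsection{Proof of Proposition~\ref{prop:example}}

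Let $D$ be the standard block with no edges and only red and blue vertices.
Put $L = L(D,(1,\frac12,\frac12,\dots))$, let $r$ be the center $1$, and let $\phi = \phi_{\mathrm{red}}$.
For large $n$, let $G_n$ be the product of $n$ edgeless blocks with $n^2$ vertices each, of which $\lceil n^2/\log n \rceil$ are red and the rest blue.
By Lemma~\ref{lem:products}, $(G_n)$ converges to $L$.

If $\eta < 1$, add unmarked isolated vertices: a continuum with atomless measure $1-\eta$ to $L$, rescaling the rest, and a proportion tending to $1-\eta$ to $G_n$.
Convergence is preserved, since rank-$q$ types in a disjoint union are determined by those in its parts.
Now $\stonepar{\phi}{(L,r)} = \eta$, while $\max_v \stonepar{\phi}{(G_n,v)} \to 0$.
Thus the error tends to $\eta$, and Theorem~\ref{thm:entropy} gives $h(\phi,r) \geq \eta$.
On the other hand, $\log_2\pi_N$ is at most the number of sampled vertices in $A$, so $h(\phi,r) \leq \eta$.

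For the last assertion, use $\rho_c = 1/(c+1)$.
Consider the products of $n$ edgeless blocks of size $(n+1)!$ with red proportions $\rho_1, \dots, \rho_n$.
With probability tending to $1$, a random tuple lies in $A$ and has distinct entries in all coordinates.
The truncated counts of color patterns in the first $n$ coordinates converge to the counts in all coordinates.
By Lemma~\ref{lem:fv}, these products converge to $L(D,\rho)$.

Let $X$ be the set of centers and let $\psi \in \FO^+$ have $p$ free variables.
Almost surely, the $pN$ vertices of a sample $\tpl{a}_1, \dots, \tpl{a}_N$ lie in $A$ and are distinct in every coordinate.
For such a sample, Lemma~\ref{lem:fv} shows that the truth of $\psi(\tpl{a}_i,c)$ depends only on $i$ and the color pattern of $\tpl{a}_i$ at $c$.
So $\pi_N$ is at most the number of color patterns of the whole sample.
Counting separately the patterns with at most one red entry, we get
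\[
    \E\,\pi_N \leq 1 + pN + (pN)^2 \sum_c \rho_c^2 = O(N^2).
\]
By Jensen's inequality, $h(\psi,r) = 0$. \qed

\medskip
In the last modeling, all centers have the type of $r$.
The sets $\phi_{\mathrm{red}}(L,c)$ shatter a sample of any given size with positive probability, so their VC-dimension is infinite.

\subsection{Proof of Theorem~\ref{thm:complexity}}

We begin with the upper bounds.
Applying \eqref{eq:upper} to the constant sequence $M$ from Theorem~\ref{thm:value} shows that
\[
    \gamma = \inf_{k,N} \big(\gamma_{k,N}(L) + K_k/\sqrt{N}\big).
\]
The numbers $\gamma_{k,N}(L)$ can be computed to any precision from the Stone pairings of $(L,r)$.
So reachability says that for all $\Phi$ and rational $\eps > 0$ there are $k,N$ with $\gamma_{k,N}(L) + K_k/\sqrt{N} < \eps$, which is $\Pi^0_2$.
By diagonalization, $r$ is rootable if and only if for all $\Phi$ and rational $\eps > 0$ there is $m$ with the following property.
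Every finite graph $G$ with $|\stonepar{\psi_i}{G} - \stonepar{\psi_i}{L}| < 1/m$ for all $i \leq m$ has $\err(G) \leq \eps$.
This is $\Pi^0_3$.

For hardness, we encode computations in finite graphs, as in Trakhtenbrot's theorem.
Let $Q \subseteq \N$ be a $\Pi^0_3$ set.
Finiteness of a computably enumerable set is $\Sigma^0_2$-complete \cite{soare}.
Hence there are uniformly computably enumerable non-empty sets $T_{e,j}$ such that $e \in Q$ if and only if all $T_{e,j}$, $j \in \N$, are finite.
Enumerate the pairs $(j,x)$ with $x \in T_{e,j}$ without repetition, and let $f_e(i)$ be the first coordinate of the $i$-th pair.
Then $e \in Q$ if and only if $f_e(i) \to \infty$.

From $e$ we construct a deterministic counter machine \cite{minsky}.
In one step it tests its counters for zero, changes its state, and changes each counter by at most one.
Started in a state $q_0$ with all counters zero, it computes $f_e(1), f_e(2), \dots$ and moves its first counter monotonically from each value to the next.
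Thus the first counter tends to infinity if and only if $e \in Q$.
We may assume that every configuration has a successor, that no step enters $q_0$, and that the states form three classes which are visited cyclically.

A \emph{run} consists of consecutive configurations at times $0, \dots, t$ and a \emph{width} $u \in \N \cup \{\aleph_0\}$.
Let $j$ be the final value of the first counter plus two.
We add two constant counters, $R$ with value $uj$ and $B$ with value $u(j+1)$, and turn the run into a graph as follows.
\begin{compactitem}
    \item There is a path $z_0 \dots z_t$, where $z_i$ is marked by the state at time $i$.
    \item If a counter $\kappa$ has value $x$ at time $i$, then $z_i$ is adjacent to $x$ \emph{tokens} $(i,\kappa,y)$, $0 \leq y < x$, marked by $\kappa$.
    \item The tokens $(i,\kappa,y)$ and $(i+1,\kappa,y)$ are adjacent whenever both exist. The resulting paths are called \emph{strands}.
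    \item The tokens of $R$ and $B$ at time $t$ form $u$ disjoint \emph{spiders} with $j$ legs. In a spider, one $B$-token is adjacent to $j$ $R$-tokens, each of which is adjacent to one further $B$-token of its own.
\end{compactitem}
A run is \emph{initial} if it starts in $q_0$ with the counters of the machine equal to zero.
Its $R$-tokens at time $0$ are red and its $B$-tokens at time $0$ are blue.
A run is \emph{spare} if it starts in a state other than $q_0$.

Let $I_{t,u}$ be the initial run of length $t$ and width $u$.
Let $I$ be the infinite initial run, which has no spiders and whose $R$-strands and $B$-strands are each indexed by $[0,1]$.
Let $J_n$ consist of $n$ copies of each spare run of width $n$ whose length and starting machine counters are at most $n$.
Let $J$ consist of countably many copies of each spare run of width $\aleph_0$.
Put $D = I \sqcup J$.
Permutations of the $R$-strands and of the $B$-strands of $I$ are automorphisms of $D$.
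They have countably many orbits on $p$-tuples, all Borel.
Hence $D$ is a standard block.
The spare runs serve to hide the end of a finite initial run from first-order logic.

\begin{lemma}\label{lem:runs}
    From $e$ and a sentence $\sigma$ one can compute $n_0$ such that $I_{t,u} \sqcup J_n$ and $D$ agree on $\sigma$ whenever $t,u,n \geq n_0$.
\end{lemma}
\begin{proof}
    By Gaifman's theorem, we may assume that $\sigma$ asks for $s$ vertices at pairwise distance more than $2\ell$ satisfying an $\ell$-local formula $\psi$ of rank $q$.
    The truth of $\psi$ at a vertex of time $i$ depends only on its \emph{window}, the part of its run at times $i-\ell, \dots, i+\ell$.
    A window has several kinds of interchangeable parts: strands of one counter that cross the whole window and meet no spider, spiders with their strands, and legs of a spider with their strands.
    By the Ehrenfeucht--Fra\"{\i}ss\'{e} game, the number of parts of a kind does not affect $\psi$ once it exceeds $q$.

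    Call a spare run \emph{short} if its length and starting machine counters are at most $K = q + 2\ell + 3$.
    Consider a vertex of either graph that lies in a spare run, or at a time greater than $\ell$ in the initial run, and assume $u,n > q$.
    Start a new run of any width greater than $q$ at the first configuration of its window, with the counters truncated at $K$.
    Stop where the old run stops if that happens within the window, and one step after the window otherwise.
    The new run is short.
    Truncated counters stay above $q$, so it passes through the same states, and the two windows differ only in the numbers of interchangeable parts.
    Hence the new run has a vertex with the same truth value of $\psi$.

    If $\psi$ holds somewhere in a short run of width greater than $q$, it does so for every such width.
    For $n \geq \max\{K,s\}$, both graphs contain $s$ copies of such a run and satisfy $\sigma$.
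    Otherwise, $\psi$ holds in either graph only at times at most $\ell$ of the initial run.
    Then $\sigma$ is equivalent to a sentence, of computable rank, about the part of the initial run up to time $2\ell$.
    For $t > 2\ell$, these parts of the two graphs differ only in the numbers of $R$-strands and $B$-strands, which are at least $u$.
    They agree on the sentence as soon as $u$ exceeds its rank.
\end{proof}

Let $L_e = L(D,(\frac12,\frac12,\dots))$ and let $r_e$ be the center $1$.
Given any $t_n \to \infty$, choose $u_n$ sufficiently large and take the product of $n$ copies of $I_{t_n,u_n} \sqcup J_n$.
The proportion of red vertices in the sets $Z$ is $j_n/(2j_n+1)$, where $j_n - 2$ is the value of the first counter at time $t_n$.
By Lemmas~\ref{lem:products} and~\ref{lem:runs}, these products converge to $L_e$.

The value $\stonepar{\phi}{(L_e,r_e)}$ is the proportion of color patterns at the root for which a sufficiently generic tuple satisfies $\phi$.
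By Lemmas~\ref{lem:fv} and~\ref{lem:runs}, this can be tested in an explicit finite product.
So the Stone pairings are computable uniformly in $e$.
It remains to show that $r_e$ is rootable if and only if $e \in Q$.

If $e \notin Q$, we can choose $t_n \to \infty$ with $j_n$ constant.
The red proportions are then constant and less than $1/2$.
By Lemma~\ref{lem:products}, $r_e$ is not rootable.

Let $e \in Q$.
Given $k$, choose $t_0$ such that the first counter is at least $k$ from time $t_0$ on.
The three classes of states make successors and predecessors among the state-marked vertices definable.
The block $D$ satisfies a sentence saying the following.
\begin{compactitem}
    \item Each state-marked vertex has at most one successor and at most one predecessor.
    \item Exactly one vertex has state $q_0$. It has no predecessor, at least $t_0$ iterated successors, and no tokens of the machine counters. Its $R$-tokens and $B$-tokens are exactly the red and the blue vertices, respectively.
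    \item The state of a successor is the one prescribed by the machine. For each counter, the edges between consecutive sets of tokens form a matching. It misses exactly one new token, exactly one old token, or no token, according to the prescribed change.
    \item The $R$-tokens and $B$-tokens of a vertex without a successor induce a disjoint union of spiders with at least two legs. If the vertex has at least $k$ tokens of the first counter, each spider has at least $k$ legs.
\end{compactitem}
In a finite model, the path from $q_0$ must end.
It follows the true computation and ends at a time at least $t_0$.
So the numbers $x$ and $y$ of red and blue vertices satisfy $x \leq y \leq (1+1/k)x$.

Now let $(G_n)$ be any sequence of finite graphs converging to $L_e$.
By Lemma~\ref{lem:products}, the graphs are eventually products whose blocks all satisfy this sentence.
As $k$ was arbitrary, the red proportions tend to $1/2$, and any centers can serve as roots.
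Thus $r_e$ is rootable. \qed

\section{Concluding remarks}\label{sec:conclusion}

The proof of Theorem~\ref{thm:entropy} works in every countable relational language, with or without constants, and for a tuple of roots in place of a single one.
It can therefore be applied after other roots have been placed.
For example, Christofides and Kr\'{a}l' \cite{ck} root almost every tuple $\tpl{a}$ of $L$.
We can then add any vertex at which all entropies vanish in $(L,\tpl{a})$, such as a vertex algebraic over $\tpl{a}$.

The same proof applies when the graphs $G_n$ are measurable.
By Theorem~\ref{thm:game}, zero entropy thus implies reachability, which in turn implies rootability.

The gap between reachability and rootability in Theorem~\ref{thm:complexity} comes from theories that tightly constrain their finite models.
It would be interesting to find natural conditions on the theory of $L$ under which the two properties coincide.

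\end{document}
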